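\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ppt}{ppt}
\DeclareMathOperator{\isZero}{isZero}
\DeclareMathOperator{\content}{content}
\DeclareMathOperator{\finiteTM}{finiteTestModule}
\DeclareMathOperator{\testModule}{testModule}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
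\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Input}{\par\noindent\textbf{Input:} }
\newcommand{\Output}{\par\noindent\textbf{Output:} }

\begin{document}
\title[Algorithms for test ideals in mixed characteristic]
{Algorithms for test ideals and splinters\\ in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $+$-test ideal is a mixed characteristic counterpart of the multiplier
ideal. Its definition involves all finite extensions of a ring at once.
We give an algorithm that finds generators of this ideal for every normal
pair $(R,\Delta)$ of finite type over $\ZZ_{(p)}$ with $K_R+\Delta$
$\QQ$-Cartier, in any dimension and for any prime $p$. It follows that one can
decide whether a $\QQ$-Gorenstein ring of this kind is a splinter.
The main subroutine decides whether a cohomology class on a product of
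projective lines survives, modulo $p^n$, in all finite covers. It does so by
applying an interpolation projector and testing one algebraic function for
integrality.
\end{abstract}
\maketitle

\section{Introduction}

Test ideals measure the singularities of arithmetic schemes, and they underlie
recent work on the minimal model program in mixed characteristic
\cite{MS,BMP1,TY}. Few of them have been calculated, because neither a
resolution of singularities nor a Frobenius map is available to produce them.

We recall the definition. Let $(S,\m)$ be a complete normal local domain of
dimension $d+1$ and mixed characteristic $(0,p)$, with canonical module
$\omega_S$. Write $S^+$ for its integral closure in an algebraic closure of
$\Frac S$. For $0\ne f\in S$ and $t\in\QQ_{\ge0}$, the \emph{$+$-test module} is
\[
\tau_+(\omega_S,f^t)=\Big(\ker\big(H^{d+1}_\m(S)\xrightarrow{\ f^t\ }
H^{d+1}_\m(S^+)\big)\Big)^{\perp}\subseteq\omega_S,
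\]
where the annihilator is taken under local duality. It depends only on the
divisor $\Gamma=t\Div f$ and is also written $\tau_+(\omega_S,\Gamma)$.
Choose $K_S\ge0$, so that $S\subseteq\omega_S=S(K_S)$. If $\Delta\ge 0$ and
$K_S+\Delta$ is $\QQ$-Cartier, then
$\tau_+(S,\Delta)=\tau_+(\omega_S,K_S+\Delta)$ lies in $S$ and is called the
\emph{$+$-test ideal} \cite{MS,BMP1}. For $\Delta=0$ it is the unit ideal exactly
when $S$ is a \emph{splinter}, that is, a direct summand of each of its finite
extensions.

Every finite extension of $S$ gives an upper bound for the test ideal, so a
search will eventually detect that a ring is not a splinter. The difficulty is
to certify that no further extension lowers the bound. We resolve this
difficulty for rings given by equations with algebraic coefficients.

\begin{theorem}\label{thm:main}
There is an algorithm with the following specification. The input is a prime
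$p$, a normal domain $R\supseteq\ZZ_{(p)}$ of finite type over $\ZZ_{(p)}$, and a
$\QQ$-divisor $\Delta\ge0$ such that $K_R+\Delta$ is $\QQ$-Cartier. The output is a
generating set of an ideal $\tau\subseteq R$ such that
\begin{enumerate}
\item $\tau\widehat{R_\m}=\tau_+(\widehat{R_\m},\Delta)$ for every maximal ideal
$\m$ containing $p$, and
\item $\tau R[1/p]$ is the multiplier ideal of $(R[1/p],\Delta)$.
\end{enumerate}
In particular, it is decidable whether a $\QQ$-Gorenstein ring $R$ as above is a
splinter.
\end{theorem}

The local rings of number rings at primes over $p$ are of finite type over
$\ZZ_{(p)}$, so ramified coefficients are allowed.

In equal characteristic the corresponding problem is well understood.
Multiplier ideals can be found by algorithmic resolution \cite{Vil}, or on affine
space by the $D$-module algorithms of Shibuta \cite{Shi} and of Berkesch and
Leykin \cite{BL}. Test ideals in characteristic $p$ are found from Frobenius roots
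of ideals \cite{BMS,Kat}.

In mixed characteristic, Robinson \cite{Rob} treated toric schemes.
Cai \emph{et al.}\ \cite{CPQST} determined the first jumping number, or
\emph{plus-pure threshold}, of many binomials $p^a+x^b$, and they remark that
hardly any non-toric values had been known. Further bounds and values are due to
Benozzo \emph{et al.}\ \cite{Ben} and, for diagonal hypersurfaces, to Yamaguchi
\cite{Yam}. Yoshikawa \cite{Yos1,Yos2} gave computational criteria for perfectoid
purity of complete intersections, which also yield the threshold of the divisor
$\Div p$. The closest general result is that of Bhatt \emph{et al.}\ \cite{BMP2}:
after a small perturbation of $\Delta$, the test ideal is coherent and is attained
on one sufficiently large alteration. That theorem does not give a way to
recognize such an alteration or a small enough perturbation. To our knowledge, no
terminating procedure was known for test ideals or for the splinter property, even
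for hypersurfaces.

Our proof rests on Bhatt's vanishing theorems \cite{Bha}. They allow one to
represent a top cohomology class on $(\PP^1)^d$, modulo $p^n$ and after a finite
cover, by an algebraic function. We show that an explicit projector, built from
specializations of one variable at a time, kills this function exactly when the
class dies in some finite cover. The linear relations among finitely many such
classes then give the test ideal modulo $p^n$. The comparison with multiplier
ideals in \cite{BMP2} guarantees that a simple stopping rule for $n$ is met.

The algorithms contain exhaustive searches. We give no bound on their running
time and have not implemented them. They compute the unperturbed ideal $\tau_+$
of a divisorial pair. We do not address whether it equals the perturbed ideal of
\cite{BMP2}.

\subsection*{Outline}
Section~\ref{sec:aic} fixes notation and states the vanishing theorems.
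The zero test for cohomology classes is in Section~\ref{sec:zero}.
Section~\ref{sec:content} uses it to solve linear problems in the absolute
integral closure of a polynomial ring. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:test}, and Section~\ref{sec:examples} contains two computations.

\section{Absolute integral closures}\label{sec:aic}

\subsection{Notation}
Let $V=\ZZ_{(p)}$, $d\ge1$, $A=V[w_1,\dots,w_d]$, and
$P=(\PP^1_V)^d\supset\Spec A$. Fix an algebraic closure $\Omega$ of
$\QQ(w_1,\dots,w_d)$. Let $A^+$ and $P^+$ be the normalizations of $A$ and $P$ in
$\Omega$, and let $M$ be the direct image of $\OO_{P^+}$ on $P$. For $a\in\ZZ^d$ put
\[
\OO(a)=\OO_P\big(\textstyle\sum_i a_i\{w_i=\infty\}\big),\qquad
M(a)=M\otimes\OO(a),\qquad M_n(a)=M(a)/p^nM(a).
\]
We write $e_i$ for the standard basis vectors, $\one=(1,\dots,1)$, and
$\two=(2,\dots,2)$.

The global sections of $M(a)$, for $a\ge0$, are the elements of $A^+$ whose minimal
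polynomial $T^m+c_1T^{m-1}+\dots+c_m$ satisfies $\deg_{w_i}c_j\le ja_i$. Hence every
element of $A^+$ is a section of $M(k\one)$ for some $k$. On a normal finite cover
of $P$, all associated points of the divisor of $p^n$ lie over the generic point of
the special fiber. Therefore restriction to $\Spec A$ is injective on global
sections of $M_n(a)$, and we regard
\[
H^0(P,M_n(a))\subseteq A^+/p^n .
\]

Cover $\PP^1_V$ by $U_+=\Spec V[w]$ and $U_-=\Spec V[w^{-1}]$, with intersection
$U_0$. For $\sigma\in\{+,-,0\}^d$ let $U_\sigma=\prod U_{\sigma_i}$. We compute the
cohomology of a quasi-coherent sheaf $F$ on $P$ by the product \v Cech complex
$(\check C^\bullet(F),\delta)$. Its term $\check C^j(F)$ is the sum of the groups
$F(U_\sigma)$ for which $\sigma$ has $j$ zeros. Set
\[
H_n=H^d(P,M_n(-\two)).
\]
This group is a quotient of $A^+[(w_1\cdots w_d)^{-1}]$, and $[\theta]$ denotes the
class of $\theta$.

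\subsection{Effective operations}\label{subsec:effective}
The field $\Omega$ is computable \cite{Rab}. One can find minimal polynomials over
$\QQ(w_1,\dots,w_d)$, and one can factor multivariate polynomials over any
computable algebraically closed field. An element of $\Omega$ is integral over
$\OO(U_\sigma)$ if and only if its minimal polynomial has coefficients in
$\OO(U_\sigma)$. Thus the cochains of $M_n(a)$ can be enumerated, and equality
between them is decidable.

For finitely generated modules over finitely generated $V$-algebras, Gr\"obner
bases provide membership tests, syzygies, intersections, saturations, and radicals
of ideals \cite{GTZ}. Normalizations can then be computed as in \cite{dJ}.

\subsection{Vanishing theorems}

\begin{theorem}[{Bhatt \cite[Theorems 1.3 and 1.11]{Bha}}]\label{thm:bhatt}
\leavevmode
\begin{enumerate}
\item Let $X$ be integral, proper, and flat of relative dimension $d$ over an
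excellent henselian discrete valuation ring of mixed characteristic $(0,p)$.
Let $L$ be ample and $n\ge1$. There is a finite surjection $Y\to X$ such that
pullback kills $H^{<d}(X,L^{-1}/p^n)$ and $H^{>0}(X,L/p^n)$.
\item Let $X$ be proper over an affine scheme, both Noetherian and
$p$-torsion-free. There is a finite surjection $Y\to X$ such that
$R\Gamma(X,\OO_X/p)\to R\Gamma(Y,\OO_Y/p)$ factors through the natural map from
$H^0(Y,\OO_Y)/p$.
\end{enumerate}
\end{theorem}

Let $A_i=V[w_j: j\ne i]$. Let $A_i^+$ be its integral closure in $\Omega$, and let
$\Omega_i=\Frac A_i^+$.

\begin{cor}\label{cor:vanishing}
Let $a\in\ZZ_{\ge0}^d$ and $n\ge1$.
\begin{enumerate}
\item $H^j(P,M_n(a))=0$ for $j>0$.
\item If $a_i=0$, then $H^0(P,M_n(a))$ lies in the image of $A_i^+$ in $A^+/p^n$.
\item If all $a_i>0$, then $H^j(P,M_n(-a))=0$ for $j\ne d$, and $H^d(P,M_n(-a))$ is
free over $\ZZ/p^n$.
\end{enumerate}
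\end{cor}

\begin{proof}
The cohomology groups are modules over the integral closure $V^+$ of $V$ in
$\overline\QQ$. Localizing at a maximal ideal of $V^+$ turns $P^+$ into the absolute
integral closure of $P_{V^h}$, where $V^h$ is a henselization of $V$. Passing to the
limit over finite covers in Theorem~\ref{thm:bhatt}(1) therefore gives the
vanishing in (3), and it gives (1) when all $a_i>0$.

Let $q\colon P\to P'$ be the projection to a product of some of the factors, and
let $M'$ be the analogue of $M$ on $P'$. Minimal polynomials show that $q_*M=M'$.
By Theorem~\ref{thm:bhatt}(2), applied over affine open subsets of $P'$, we have
$Rq_*M_1=M'_1$. Induction on $n$ gives $Rq_*M_n=M'_n$. The projection formula now
yields (2) and the remaining cases of (1).

Finally, in (3) the complex $\check C^\bullet(M_n(-a))$ consists of free
$\ZZ/p^n$-modules and is exact below its top degree. Free $\ZZ/p^n$-modules are
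injective, so the complex splits and its top cohomology is free.
\end{proof}

\section{Top cohomology classes}\label{sec:zero}

In this section we decide whether a given class in $H_n$ is zero. Define subgroups
of $A^+/p^n$ by
\[
N=H^0(P,M_n(\two)),\qquad N^{(i)}=H^0(P,M_n(\two-2e_i)),\qquad
N_i=N^{(i)}+w_i^2N^{(i)}\subseteq N .
\]

\begin{lemma}\label{lem:presentation}
The map $\varphi\mapsto[\varphi w^{-\two}]$ induces an isomorphism
$N/(N_1+\dots+N_d)\cong H_n$.
\end{lemma}

\begin{proof}
On $\PP^1_V$ there is an exact sequence of vector bundles
\[
0\to\OO(-2)\xrightarrow{s\mapsto(w^2s,\,-s)}\OO^{2}
\xrightarrow{(u,v)\mapsto u+w^2v}\OO(2)\to0 .
\]
The external product of $d$ copies is a locally split resolution
$\OO(-\two)\to Q^\bullet$ in degrees $0,\dots,d$. Its terms are sums of bundles
$\OO(a)$ with $a\in\{0,2\}^d$. By Corollary~\ref{cor:vanishing}(1), $H_n$ is the
cokernel of $H^0(Q^{d-1}\otimes M_n)\to H^0(Q^d\otimes M_n)$, which is
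$N/\sum N_i$.

To identify the map, twist the displayed sequence by $\OO(-2)$. The section $1$ of
$\OO$ lifts to $(1,0)$ on $U_+$ and to $(0,w^{-2})$ on $U_-$. The difference of these
lifts is the image of $w^{-2}$. Taking the external product and multiplying by
$\varphi$ shows that $\varphi$ corresponds to $[\varphi w^{-\two}]$, up to a sign
depending only on $d$.
\end{proof}

For $c\in\{0,1\}$, a \emph{specialization at $w_i=c$} is a ring homomorphism
$\rho\colon A^+\to A_i^+$ that is the identity on $A_i^+$ and sends $w_i$ to $c$.

\begin{lemma}\label{lem:specialization}
\leavevmode
\begin{enumerate}
\item Let $\varphi\in A^+$ have monic minimal polynomial $\mu(w_i,T)$ over
$\Omega_i(w_i)$. Then $\mu\in A_i^+[w_i,T]$, and every root of $\mu(c,T)$ equals
$\rho(\varphi)$ for some specialization $\rho$ at $w_i=c$.
\item A specialization at $w_i=c$ maps $H^0(P,M_n(a))$ into $H^0(P,M_n(a-a_ie_i))$.
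\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ring $A_i^+[w_i]$ is normal and $A^+$ is integral over it. Hence $\mu$ has
coefficients in this ring, and $A_i^+[w_i][\varphi]=A_i^+[w_i,T]/(\mu)$. A root of
$\mu(c,T)$ defines a homomorphism from this quotient to the algebraically closed
field $\Omega_i$. It extends to the integral extension $A^+$, and its image is
integral over $A_i^+$, so it equals $A_i^+$.

(2) Let $P_i$ be the product of the factors other than the $i$th, and let $P_i^+$ be
its normalization in $\Omega_i$. The closure of the point $\ker\rho$ in $P^+$ is
integral and birational over the normal scheme $P_i^+\times\{c\}$. It is therefore
isomorphic to $P_i^+$. Thus $\rho$ is pullback along a morphism
$P^+\to P_i^+\to P^+$ lying over the endomorphism of $P$ that sets $w_i=c$. This
endomorphism pulls the divisor defining $\OO(a)$ back to the one defining
$\OO(a-a_ie_i)$.
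\end{proof}

Choose specializations $\rho_{i,c}$ for all $i$ and $c$, with no compatibility
between them. Define $V$-linear operators on $A^+$, and hence on $A^+/p^n$, by
\[
r_i=(1-w_i^2)\rho_{i,0}+w_i^2\rho_{i,1},\qquad
\Pi=(1-r_1)\circ\dots\circ(1-r_d).
\]
The operator $\Pi$ has the form of the remainder in blending interpolation
\cite{Gor}. On algebraic functions the $r_i$ need not commute, and the next proof
does not require them to.

\begin{theorem}\label{thm:projector}
The operator $\Pi$ restricts to a projector on $N$ with kernel $N_1+\dots+N_d$.
Hence, for $\varphi\in N$, we have $[\varphi w^{-\two}]=0$ if and only if
$\Pi\varphi=0$ in $A^+/p^n$.
\end{theorem}

\begin{proof}
We record three properties of $r_i$.

First, $r_i(N)\subseteq N_i$ by Lemma~\ref{lem:specialization}(2).

Second, $r_i$ is the identity on $N_i$. Indeed, by
Corollary~\ref{cor:vanishing}(2) the maps $\rho_{i,c}$ fix all $u,v\in N^{(i)}$, so
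\[
r_i(u+w_i^2v)=(1-w_i^2)u+w_i^2(u+v)=u+w_i^2v .
\]

Third, $r_i(N_j)\subseteq N_j$ for $j\ne i$. Indeed, $\rho_{i,c}$ maps $N^{(j)}$ into
$H^0(P,M_n(\two-2e_i-2e_j))$, while $1-w_i^2$ and $w_i^2$ are sections of
$\OO(2e_i)$. So $r_i$ preserves $N^{(j)}$, and it commutes with multiplication by
$w_j$.

The first property gives $\Pi(N)\subseteq N$ and
$\varphi-\Pi\varphi\in\sum N_i$ for $\varphi\in N$. If $\varphi\in N_j$, then
$(1-r_{j+1})\cdots(1-r_d)\varphi\in N_j$ by the third property, and $1-r_j$ kills
this element by the second. Hence $\Pi$ vanishes on $\sum N_j$. These two facts
prove the first assertion, and Lemma~\ref{lem:presentation} gives the second.
\end{proof}

\begin{algorithm}\label{alg:zero} $\isZero(\theta,n)$
\Input $\theta\in A^+[(w_1\cdots w_d)^{-1}]$ and $n\ge1$.
\Output whether $[\theta]=0$ in $H_n$.
\begin{enumerate}
\item Enumerate the $0$-cocycles of $M_n(\two)$ and the cochains
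$\beta\in\check C^{d-1}(M_n(-\two))$. Let $\varphi\in A^+$ represent the component of
the cocycle on $\Spec A$. Stop when
$\theta\equiv\varphi w^{-\two}+\delta\beta \pmod{p^n}$.
\item For $i=d,d-1,\dots,1$: find the minimal polynomial $\mu$ of $\varphi$ over
$\Omega_i(w_i)$, choose a root $\varphi_c$ of $\mu(c,T)$ for $c=0,1$, and set
$\varphi\leftarrow\varphi-(1-w_i^2)\varphi_0-w_i^2\varphi_1$.
\item Return whether $\varphi/p^n$ is integral over $A$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness]
Step 1 terminates by Lemma~\ref{lem:presentation}, whether or not $[\theta]=0$.
In step 2, one finds $\mu$ by factoring the minimal polynomial of $\varphi$ over
$\QQ(w_1,\dots,w_d)$ in the ring $\Omega_i[w_i,T]$. Each pair $(i,c)$ is used only
once. By Lemma~\ref{lem:specialization}(1), the result is therefore $\Pi\varphi$ for
some choice of specializations. Theorem~\ref{thm:projector} holds for every such
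choice.
\end{proof}

\section{Content modules}\label{sec:content}

\subsection{Definitions}
The following is a version, for vectors, of the content ideal of Ohm and Rush
\cite{OR}.

\begin{definition}
For $\psi=(\psi_1,\dots,\psi_r)\in(A^+)^r$, the \emph{content module}
$C_n(\psi)\subseteq A^r$ is the preimage of
\[
\{(\lambda(\psi_1),\dots,\lambda(\psi_r)) \mid \lambda\in\Hom_A(A^+,A/p^n)\}
\subseteq(A/p^n)^r .
\]
\end{definition}

To compute it, we expand an algebraic function as a polynomial with coefficients
in $H_n$. Let $B=(\ZZ/p^n)[z_1,\dots,z_d]$ be a second copy of $A/p^n$, acting on
$A^+/p^n$ through $z_i\mapsto w_i$. The next proof uses Beilinson's method of
resolving the diagonal \cite{Bei}. A related use of Bhatt's theorem, for global
generation of test ideals, appears in \cite{HLS}.

\begin{proposition}\label{prop:expansion}
There is a split injection of $B$-modules
$\Theta\colon A^+/p^n\to H_n\otimes_{\ZZ/p^n}B$ such that
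\begin{equation}\label{eq:theta}
\Theta(\psi)=\sum_{\alpha\in\{0,\dots,k\}^d}[\psi w^{-\alpha-\one}]\otimes z^\alpha
\qquad\text{for }\psi\in H^0(P,M(k\one)).
\end{equation}
In particular, $A^+/p^n$ is a projective $B$-module.
\end{proposition}

\begin{proof}
On $P\times\Spec B$ consider the Koszul complex, in degrees $0,\dots,d$,
\[
K^\bullet=\bigotimes_{i=1}^d\big[\OO(-2e_i)\xrightarrow{w_i-z_i}\OO(-e_i)\big].
\]
The common zero locus of the sections $w_i-z_i$ is affine and lies over $\Spec A$.
These sections form a regular sequence on $(A^+/p^n)[z]$, with quotient $A^+/p^n$.
So the hypercohomology of $K^\bullet\otimes M_n$ is $A^+/p^n$, placed in degree $d$.

Each $K^j$ is a sum of bundles $\OO(-a)$ with $a\in\{1,2\}^d$. By
Corollary~\ref{cor:vanishing}(3), $K^j\otimes M_n$ has cohomology only in degree $d$,
and this cohomology is a free $B$-module $F^j$. The hypercohomology spectral
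sequence gives an exact sequence
\[
0\to A^+/p^n\to F^0\to F^1\to\dots\to F^d\to0,\qquad F^0=H_n\otimes B .
\]
Since the $F^j$ are free, the sequence splits, starting from the right.

It remains to identify the first map. In one variable, put
$\theta_k=\sum_{\alpha=0}^kz^\alpha w^{-\alpha-1}$. Then
\[
(w-z)\theta_k=1-(z/w)^{k+1}.
\]
Here $1$ and $(z/w)^{k+1}$ are sections of $\OO(-1-k)$ over $U_+$ and $U_-$
respectively, and both restrict to $1$ on $w=z$. Together with $\theta_k$ they form,
up to signs, a $1$-cocycle in the total \v Cech complex of $K^\bullet(-k)$. Take the
external product of $d$ such cocycles and multiply by $\psi$. The result is a
$d$-cocycle for $K^\bullet\otimes M_n$ that represents $\pm\psi$. Its component in
$\check C^d(K^0\otimes M_n)$ is $\pm\psi\prod_i\theta_k(w_i,z_i)$. The signs depend only
on $d$, so after normalizing the sign we obtain \eqref{eq:theta}.
\end{proof}

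\begin{lemma}\label{lem:tensor}
Let $E$ be an $A$-module in which every element is killed by a power of $p$. Let
$\eta_1,\dots,\eta_r\in E$ be killed by $p^n$. Then $\sum\eta_j\otimes\psi_j=0$ in
$E\otimes_AA^+$ if and only if $\sum c_j\eta_j=0$ for all $c\in C_n(\psi)$.
\end{lemma}

\begin{proof}
Write $E[p^m]$ for the kernel of $p^m$. Since $A^+/p^m$ is flat over $A/p^m$ for all
$m$, the map $E[p^n]\otimes A^+\to\varinjlim_m E[p^m]\otimes A^+=E\otimes A^+$ is
injective. Since $A^+/p^n$ is projective, an element of $E[p^n]\otimes A^+$ is zero
if and only if it is killed by $1\otimes\lambda$ for all
$\lambda\in\Hom_A(A^+,A/p^n)$.
\end{proof}

\subsection{Algorithms}

\begin{algorithm}\label{alg:content} $\content(\psi,n)$
\Input $\psi\in(A^+)^r$ and $n\ge1$.
\Output generators of $C_n(\psi)$.
\begin{enumerate}
\item Find $k$ with all $\psi_j\in H^0(P,M(k\one))$. Set
$I\leftarrow\{1,\dots,r\}\times\{0,\dots,k\}^d$.
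\item $Y\leftarrow\big\{y\in(\ZZ/p^n)^I \mid
\isZero\big(\sum y_{j,\alpha}\psi_jw^{-\alpha-\one},n\big)\big\}$.
\item $Y^\perp\leftarrow$ the orthogonal complement of $Y$ in $(\ZZ/p^n)^I$.
\item Return the generators of $p^nA^r$ together with lifts of the vectors
$\big(\sum_\alpha\ell_{j,\alpha}w^\alpha\big)_{j=1}^r$ for $\ell\in Y^\perp$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness]
Step 2 makes finitely many calls to Algorithm~\ref{alg:zero}. The classes
$[\psi_jw^{-\alpha-\one}]$ generate a finite subgroup $G\cong(\ZZ/p^n)^I/Y$ of $H_n$,
and $\Hom(G,\ZZ/p^n)=Y^\perp$. By Proposition~\ref{prop:expansion}, the $B$-linear
maps $A^+/p^n\to B$ are exactly the composites of $\Theta$ with the $B$-linear
extensions of additive maps $H_n\to B$. Their values on the $\psi_j$ depend only on
the restriction to $G$. Every additive map $G\to B$ extends to $H_n$, because $B$ is
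free, hence injective, over $\ZZ/p^n$. Finally $\Hom(G,B)=Y^\perp\otimes B$, and
\eqref{eq:theta} gives the stated generators.
\end{proof}

\begin{cor}\label{cor:membership}
Let $\mathfrak a\subseteq A$ be an ideal containing $p^n$, and let $\psi\in A^+$. Then
$\psi\in\mathfrak aA^+$ if and only if $C_n(\psi)\subseteq\mathfrak a$. In particular,
this membership is decidable.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:tensor} to $1\in A/\mathfrak a$.
\end{proof}

\section{Test ideals via content modules}\label{sec:test}

Throughout this section, $R\supseteq V$ is a normal domain of finite type over $V$,
with canonical module $\omega$, and $d$ is the transcendence degree of $\Frac R$ over
$\QQ$. Maximal ideals of $R$ containing $p$ have height $d+1$. If $d=0$, then $R$ is a
Dedekind domain or a field, and the ideal in Theorem~\ref{thm:main} is
$R(-\lfloor\Delta\rfloor)$. So we assume $d\ge1$.

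\subsection{Completions and multiplier modules}
We first remove the completion from the definition of $\tau_+$. The argument is a
standard one; compare \cite{Smi}.

\begin{lemma}\label{lem:completion}
Let $S=R_\m$ for a maximal ideal $\m\ni p$, and let $0\ne f\in S$. The maps
from $H^{d+1}_\m(S)$ to $H^{d+1}_\m(S^+)$ and to $H^{d+1}_\m((\widehat S)^+)$ given by
multiplication by $f^t$ have the same kernel.
\end{lemma}

\begin{proof}
By the \v Cech description of top local cohomology, it is enough to prove, for
$y,x_0,\dots,x_d\in S$, that $f^ty\in(x_0,\dots,x_d)S^+$ if and only if
$f^ty\in(x_0,\dots,x_d)(\widehat S)^+$. The choice of $f^t$ is irrelevant, since two
choices differ by a root of unity. One implication holds because $S^+$ embeds in
$(\widehat S)^+$.

Conversely, let $t=a/b$, and suppose that $g^b=f^a$ and $gy=\sum x_iu_i$ in a finite
extension of $\widehat S$. By Popescu's theorem \cite[Tag 07GC]{Stacks}, $\widehat S$
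is a filtered colimit of smooth $S$-algebras. The equations therefore have a
solution in a finite algebra $S_1$ over one such algebra $S_0$, with
$\Spec S_1\to\Spec S_0$ surjective.

Let $D$ be the localization of $S^+$ at a maximal ideal. Monic polynomials over $D$
split, so $D$ is henselian. By smoothness, the map $S_0\to\widehat S\to S/\m S$,
followed by the inclusion in the residue field of $D$, lifts to an $S$-algebra map
$S_0\to D$. The algebra $S_1\otimes_{S_0}D$ has a quotient that is a finite extension
domain of $D$, and this quotient must be $D$. Hence $f^ty\in(x_0,\dots,x_d)D$. This
holds for every $D$, so it holds in $S^+$.
\end{proof}

Let $\Gamma\ge0$ be $\QQ$-Cartier. Choose a projective birational morphism
$\pi\colon X\to\Spec R$, with $X$ normal, that is a log resolution of $\Gamma$ after
inverting $p$. Put
\[
J=H^0\big(X,K_X-\lfloor\pi^*\Gamma\rfloor\big)[1/p],\qquad \Lambda=J\cap\omega .
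\]
The multiplier module $J$ depends only on the generic fiber. It is computable by
algorithmic resolution over $\QQ$ \cite{Vil}, or by \cite{Shi,BL} when $R[1/p]$ is a
polynomial ring. One obtains $\Lambda$ from $J$ by a saturation.

\begin{proposition}[\cite{BMP1,BMP2}]\label{prop:sandwich}
There is an integer $\kappa\ge0$ such that, for all maximal ideals $\m\ni p$,
\[
p^\kappa\Lambda\widehat{R_\m}\subseteq\tau_+(\omega_{\widehat{R_\m}},\Gamma)
\subseteq\Lambda\widehat{R_\m}.
\]
\end{proposition}

\begin{proof}
The parts ``Multiplier ideals'' and ``Unification'' of \cite[Theorem B]{BMP2} provide
a submodule $\tau'\subseteq\omega$ with two properties. First, $\tau'[1/p]=J$. Second,
$\tau'\widehat{R_\m}$ is the test module defined with a sufficiently large perfectoid
big Cohen--Macaulay $(\widehat{R_\m})^+$-algebra in place of $(\widehat{R_\m})^+$.
(Apply that theorem to an effective boundary $\Gamma-K_R+\Div h$ and divide by $h$.)
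Mapping to a further algebra enlarges the kernel, so
$\tau'\widehat{R_\m}\subseteq\tau_+(\omega_{\widehat{R_\m}},\Gamma)$. Choosing $\kappa$
with $p^\kappa\Lambda\subseteq\tau'$ gives the first inclusion.

By \cite[Corollary 4.13]{BMP1}, the $+$-test module is the intersection of the trace
images of $H^0(Y,K_Y-\lfloor\nu^*\Gamma\rfloor)$ over all normal alterations
$\nu\colon Y\to\Spec\widehat{R_\m}$. Taking for $Y$ the base change of $X$ gives the
second inclusion.
\end{proof}

\subsection{Computing test ideals}
Call a submodule $\tau\subseteq\omega$ the \emph{test module of $(\omega,\Gamma)$} if
$\tau[1/p]=J$ and $\tau\widehat{R_\m}=\tau_+(\omega_{\widehat{R_\m}},\Gamma)$ for all maximal
ideals $\m\ni p$. There is at most one such submodule. Its existence is part of
what the next two algorithms establish. Neither of them needs to know $\kappa$.

\begin{algorithm}\label{alg:finite} $\finiteTM(R,f,t)$
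\Input a normal domain $R$ with $A\subseteq R\subseteq A^+$, finite over $A$; an
element $0\ne f\in R$; and $t\in\QQ_{\ge0}$.
\Output the test module of $(\omega,t\Div f)$, where $\omega=\Hom_A(R,A)$.
\begin{enumerate}
\item Choose $A$-module generators $b_1,\dots,b_r$ of $R$. Embed $\omega$ in $A^r$ by
$\lambda\mapsto(\lambda(b_j))_j$.
\item Compute $\Lambda\subseteq\omega\subseteq A^r$. Set
$\psi\leftarrow(f^tb_1,\dots,f^tb_r)$.
\item For $n=1,2,\dots$ compute $C_n\leftarrow\content(\psi,n)$. Stop when
$p^{n-1}\Lambda\subseteq C_n$.
\item Return $\Lambda\cap C_n$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness]
Let $\mathfrak n\ni p$ be a maximal ideal of $A$, and let hats denote
$\mathfrak n$-adic completion. The module $E=H^{d+1}_{\mathfrak n}(A)$ is an injective
hull of $A/\mathfrak n$. With $\m$ running over the maximal ideals of $R$ above
$\mathfrak n$, we have
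\[
E\otimes_AR=\bigoplus_\m H^{d+1}_\m(R_\m),\qquad
E\otimes_AA^+=\bigoplus_\m H^{d+1}_\m(R_\m^+).
\]
The Matlis dual of the surjection $E^r\to E\otimes_A R$ defined by the $b_j$ is the
inclusion $\widehat\omega\subseteq\widehat A^r$. Put
\[
Z=\Big\{\eta\in E^r \ \Big|\ \sum\eta_j\otimes\psi_j=0\text{ in }E\otimes_A A^+\Big\},
\qquad
T=\bigoplus_\m\tau_+(\omega_{\widehat{R_\m}},f^t)\subseteq\widehat A^r .
\]
By Lemma~\ref{lem:completion}, $Z^\perp=T$. By Lemma~\ref{lem:tensor},
$Z\cap E[p^n]^r=C_n^\perp$. Taking annihilators gives
\begin{equation}\label{eq:approx}
\widehat{C_n}=T+p^n\widehat A^r .
\end{equation}

If $n>\kappa$, then $p^{n-1}\widehat\Lambda\subseteq T\subseteq\widehat{C_n}$ for every
$\mathfrak n\ni p$, by Proposition~\ref{prop:sandwich}. Since $C_n$ contains $p^nA^r$, it
follows that $p^{n-1}\Lambda\subseteq C_n$. So the loop terminates.

Now let $n$ be the value at which it stops. Both $A^r/\omega$ and $\omega/\Lambda$ are
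$p$-torsion-free, so $\widehat\Lambda\cap p^n\widehat A^r=p^n\widehat\Lambda$. As
$T\subseteq\widehat\Lambda$, equation \eqref{eq:approx} gives
\[
p^{n-1}\widehat\Lambda\subseteq\widehat\Lambda\cap\widehat{C_n}=T+p^n\widehat\Lambda .
\]
Nakayama's lemma yields $p^{n-1}\widehat\Lambda\subseteq T$. Hence the completion of
$\Lambda\cap C_n$ is $T$. Also $(\Lambda\cap C_n)[1/p]=J$. These descriptions show that
$\Lambda\cap C_n$ is an $R$-submodule of $\omega$, and that it is the test module.
\end{proof}

\begin{algorithm}\label{alg:general} $\testModule(R,\omega,\Gamma)$
\Input $R$, a canonical module $\omega$, and a $\QQ$-Cartier divisor $\Gamma\ge0$.
\Output the test module of $(\omega,\Gamma)$.
\begin{enumerate}
\item Search for finitely many charts, indexed by $j$. A chart consists of
\begin{itemize}
\item algebraically independent $w_1,\dots,w_d\in R$, and the normalization
$R_j\subseteq R$ of $V[w_1,\dots,w_d]$ in $\Frac R$;
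\item an element $0\ne h_j\in R_j$ with $R_j[1/h_j]=R[1/h_j]$, and an isomorphism
$\omega_{R_j}[1/h_j]\cong\omega[1/h_j]$;
\item $0\ne f_j\in R_j$ and $t_j\in\QQ_{\ge0}$ with $\Gamma=t_j\Div f_j$ on
$\Spec R[1/h_j]$.
\end{itemize}
Stop when $p$ and the $h_j$ generate the unit ideal of $R$.
\item Compute $\Lambda$, and set $\tau_j\leftarrow\finiteTM(R_j,f_j,t_j)$ for each $j$.
\item Return $\{\eta\in\Lambda\mid\eta\in\tau_j[1/h_j]\text{ for all }j\}$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness]
The conditions in step 1 can be verified with the operations of
Section~\ref{subsec:effective}. For termination, it suffices by quasi-compactness to
find a chart with $h_j\notin\m$ for each maximal ideal $\m\ni p$. Extend $p$ to a
system of parameters $p,w_1,\dots,w_d$ of $R_\m$, with $w_i\in R$. Then $R$ is
quasi-finite over $V[w_1,\dots,w_d]$ at $\m$. Zariski's main theorem
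\cite[Tag 00Q9]{Stacks} gives $h_j\notin\m$ with $R_j[1/h_j]=R[1/h_j]$. It also shows
that $\Frac R$ is algebraic over $\QQ(w_1,\dots,w_d)$, so the $w_i$ are algebraically
independent. After shrinking this neighborhood of $\m$, the two canonical modules
become isomorphic and a multiple of $\Gamma$ becomes principal. Multiplying its
equation by a power of $h_j$ puts the equation in $R_j$.

The modules $J$ and $\tau_j[1/h_j]$ are the test modules on the members of an open
cover of $\Spec R$. By uniqueness they agree on overlaps, so they glue. Step 3
computes the global sections of the glued sheaf by saturations and intersections.
\end{proof}

\subsection{Splinters and thresholds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $K_R\ge0$, and apply Algorithm~\ref{alg:general} to $\omega=R(K_R)$ and
$\Gamma=K_R+\Delta$. The output $\tau$ satisfies (1) and (2), and hence lies in $R$.

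Now let $R$ be $\QQ$-Gorenstein and $\Delta=0$. We claim that $R$ is a splinter if and
only if $\tau+pR=R$, which is a decidable condition. The ring $R$ is a splinter if
and only if $S\to S^+$ is pure for each localization $S=R_\m$ at a maximal ideal. If
$p\notin\m$, then $S$ is normal and contains $\QQ$, so normalized traces give purity.

If $p\in\m$, purity means that $E\to E\otimes S^+$ is injective, where
$E=H^{d+1}_\m(\omega_S)$ is the injective hull of the residue field. Write
$bK_S=\Div f$. The map $\omega_S\otimes S^+\to f^{-1/b}S^+$ is an isomorphism in
codimension one, so it induces an isomorphism on $H^{d+1}_\m$. Multiplication by
$f^{1/b}$ therefore factors as
\[
H^{d+1}_\m(S)\twoheadrightarrow E\longrightarrow E\otimes S^+\cong H^{d+1}_\m(S^+),
\]
and the first arrow is dual to $\widehat S\subseteq\omega_{\widehat S}$. By
Lemma~\ref{lem:completion}, the second arrow is injective if and only if
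$\tau\widehat S=\widehat S$. This proves the claim.
\end{proof}

\begin{remark}
Taking $\Gamma=0$ in Algorithm~\ref{alg:general} computes the parameter test module
$\tau_+(\omega)$ of any normal $R$. No $\QQ$-Gorenstein or Cohen--Macaulay hypothesis
is needed for this.
\end{remark}

\begin{remark}
Let $\m\ni p$ be a maximal ideal of $A$ and $0\ne f\in\m$. The plus-pure threshold of
$f$ at $\m$ is $\ppt(f)=\sup\{t\mid f^t\notin\m(\widehat{A_\m})^+\}\in[0,1]$; see
\cite{CPQST}. By the proof of Lemma~\ref{lem:completion}, the condition on $t$ is
$f^t\notin\m A^+$, and Corollary~\ref{cor:membership} decides it. Bisection therefore
gives certified upper and lower bounds for $\ppt(f)$ to any accuracy.
\end{remark}

\section{Examples}\label{sec:examples}

If $\psi\in H^0(P,M(\one))$ and $\alpha\in\{0,1\}^d$, then the class
$[\psi w^{-\alpha-\one}]$ is represented by $\varphi=w^{\one-\alpha}\psi\in N$. In this
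case step 1 of Algorithm~\ref{alg:zero} needs no search, and the algorithms can be
run by hand.

\begin{example}
Let $R=A=V[w]$, $f=w^p+p^a$ with $a\ge2$, and $\psi=f^{1/p}$. Since $f$ is squarefree
over $\QQ$, we have $\Lambda=A$. Algorithm~\ref{alg:content} asks for the pairs
$(y_0,y_1)$ such that
\[
\Pi\big((y_0w+y_1)\psi\big)\in p^nA^+ .
\]
The left side differs from $(y_0w+y_1)\psi$ by an element of $\overline\QQ[w]$. Over
$\overline\QQ(w)$, the element $\psi$ is conjugate to $\zeta\psi$, where $\zeta$ is a
primitive $p$th root of unity. Hence $(1-\zeta)(y_0w+y_1)\psi\in p^nA^+$. Note that
$\psi$ is a unit at the primes over $pA$, and that $1-\zeta$ has $p$-adic valuation
$1/(p-1)$.

For odd $p$ this forces $y_0\equiv y_1\equiv0\pmod{p^n}$. So $C_1=A$, and the test
ideal of $f^{1/p}$ is trivial.

For $p=2$ it forces $y_0\equiv y_1\equiv0\pmod{2^{n-1}}$. The element $u=(\psi-w)/2$
is integral, since $u^2+wu-2^{a-2}=0$. For such pairs we may therefore replace
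$\psi$ by $w$, and $\Pi(y_0w^2+y_1w)=y_1(w-w^2)$. Thus $Y$ is generated by
$(2^{n-1},0)$, and $C_n=(2,w)$ for all $n$. Algorithm~\ref{alg:finite} stops at $n=2$
and returns the test ideal $(2,w)$. This is consistent with the value
$\ppt(w^2+2^a)=1/2$ found in \cite{CPQST}.
\end{example}

\begin{example}
Let $p=2$, $\m=(2,w_1,w_2)$, and $\psi=\sqrt{w_1^2+w_2^2}$. By
Proposition~\ref{prop:expansion}, $\psi\in\m A^+$ if and only if $[\psi w^{-\one}]=0$ in
$H_1$. With suitable choices of square roots,
\[
\Pi(w_1w_2\psi)=w_1w_2\Big(\psi-w_2\sqrt{w_1^2+1}-w_1\sqrt{1+w_2^2}+\sqrt2\,w_1w_2\Big).
\]
For $a,b\in A$ we can write $\sqrt{a^2+b^2}=a+b+\sqrt2\,v$, where
$v^2+\sqrt2(a+b)v+ab=0$. So $v$ is integral and $v^2\equiv ab\pmod{\sqrt2}$. It follows
that the expression in parentheses equals $-2w_1w_2+\sqrt2\,u$, where
\[
u^2\equiv w_1w_2(1+w_1)(1+w_2)\pmod{\sqrt2}.
\]
Hence $\Pi(w_1w_2\psi)\notin2A^+$, and $\psi\notin\m A^+$. The test ideal of
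$(w_1^2+w_2^2)^{1/2}$ is thus trivial at $\m$, although $w_1^2+w_2^2$ is a square
modulo $2$.
\end{example}

\end{document}
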